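\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Constrained randomization of time series data in nearly quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constrained randomization asks for a random permutation of a time series that
reproduces given statistics. It is usually done by simulated annealing, with no
polynomial time guarantee on the accuracy or on the distribution of the result.
An algorithm with both guarantees is given here. For bounded noisy data of
length $N$ and any fixed set of nonredundant analytic constraints of finite
range, it meets the constraints to within $\exp(-c\log^2N)$ after
$O(N^2\log^2N)$ operations. Its output is uniform among all admissible
permutations, up to $O(N^{-2/5})$ in total variation. Multivariate, nonlinear,
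and piecewise stationary constraints are covered. Pair exchanges alone can be
exponentially slow at this accuracy. PACS: 05.45.Tp
\end{abstract}
\maketitle

A surrogate data test compares a measured signal with random sequences that
share some of its properties~\cite{surro}. In the approach of
\emph{constrained realizations}~\cite{tp}, these properties are imposed on every
single surrogate. Two things are then required of an algorithm. It has to meet
the constraints accurately, and it must not prefer some admissible sequences to
others, since a test statistic may detect either defect. Three kinds of
algorithm are in use. (1) Fourier based schemes~\cite{surro,iaaft} are fast, but
they only address linear correlations, and match them approximately when the
single time distribution is also fixed. (2) Symbol sequences with prescribed
counts of all words of a given length can be sampled uniformly~\cite{kandel}.
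This leaves no freedom when all values are distinct. (3) General constraints on
real valued data are treated by Schreiber's method~\cite{schreiber,review},
which anneals a cost function by exchanging pairs of values. Uniformity is
reached in the limit of infinitely slow cooling. Multicanonical
sampling~\cite{iba} replaces the cooling by an equilibrium simulation, and
maximum entropy ensembles~\cite{livan} impose constraints only on average. I know
of no polynomial bound on the time any of these methods needs to produce a
uniform admissible permutation.

This paper solves the sampling problem of Ref.~\cite{schreiber} in nearly
quadratic time for a fixed number of constraints of finite range. The tolerance
may be smaller than every power of $1/N$. I first state the scheme and its
guarantee. The proof follows in two parts: an optimal relaxation bound for pair
exchanges, and an analysis of composite moves which supply the accuracy. Some
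applications and the limits of the result are discussed at the end.

Let the data $x=(x_1,\dots,x_N)$ be scaled to lie in $X=[0,1]^d$. The constrained
observables of a sequence $y$ are
\begin{equation}
 S(y)=\sum_{n=1}^{N-r}\phi_n(y_n,\dots,y_{n+r})\in\mathbb R^K ,
\end{equation}
with $d,r,K\ge1$ fixed. Time is divided into a fixed number of equally long
\emph{epochs}, only one in the stationary case. Within an epoch, $\phi_n$ is a
fixed function, real analytic near $X^{r+1}$. The last term may be any fixed
bounded measurable function, which allows for end corrections. We write $S(\pi)$
for $S(x_{\pi(1)},\dots,x_{\pi(N)})$ and call $\pi(n)$ the \emph{label} at
position $n$.

A \emph{window} consists of $2r+1$ consecutive times in one epoch, not including
time $N$. For a window in epoch $e$ with central value $a$ and other values
$y\in X^{2r}$, let $G_e(a,y)$ be the sum of the terms that involve the centre.
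Exchanging the centres of two disjoint windows changes $S$ by
\begin{equation}
 V_{ee'}=G_e(a',y)-G_e(a,y)+G_{e'}(a,y')-G_{e'}(a',y').
\end{equation}
Two assumptions are made.
\begin{itemize}
\item[(A1)] No constraint is redundant: for each $u\in\mathbb R^K\setminus\{0\}$,
 some $u\cdot V_{ee'}$ is not identically zero.
\item[(A2)] The data have a joint density, and the conditional density of each
 $x_n$ given all the others is at most $A$. If there are several epochs, it is
 also at least $1/A$ on $X$.
\end{itemize}
With one epoch, (A2) holds for \emph{any} bounded signal observed with
independent bounded noise of bounded density. The signal need not be stationary
or obey the null hypothesis. Below, $c$ and $C$ are positive constants which
depend only on the constraints and on $A$, and may change from line to line.

The algorithm has four steps, which will be made precise in the proof.
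\begin{enumerate}
\item Find $\theta\in\mathbb R^K$ such that the mean of $S$ in the ensemble
 $\mu_\theta(\pi)\propto e^{\theta\cdot S(\pi)}$ is within $O(\sqrt N)$ of $S(x)$.
\item Draw from $\mu_\theta$ by Metropolis pair exchanges, without cooling.
\item Fuse exchanges into composite moves, arranged on the rungs of a ladder so
 that their effect on $S$ decreases geometrically from rung to rung.
\item Descend the ladder. Redraw the moves on each rung by rejection sampling,
 weighted by the chance that the lower rungs remove the remaining mismatch.
\end{enumerate}
An arithmetic operation on real numbers, an evaluation of $\phi_n$ or of an
elementary function, and a uniform random number each count as one operation.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (A1) and (A2). Outside a set of
data of probability at most $Ce^{-\sqrt N}$, the following holds for every cube
$W\ni S(x)$ whose side $\delta$ satisfies
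\[ \exp(-c\log^2N)\le\delta\le1 . \]
At least $N!\,e^{-CN}$ permutations have $S(\pi)\in W$. The algorithm stops after
$CN^2\log^2N$ operations, and its output is within $CN^{-2/5}$ in total variation
of the uniform distribution on these permutations.}
\medskip

Let us first show that step 2 is fast. Write
$\nabla_{ij}f(\pi)=f(\pi^{ij})-f(\pi)$, where $\pi^{ij}$ is $\pi$ with the labels
at $i$ and $j$ exchanged.

\medskip\noindent\textbf{Theorem 2.} \emph{Let
$\mu(\pi)\propto\exp\sum_n h_n(\pi(n),\dots,\pi(n+r))$ with arbitrary functions
$|h_n|\le\beta$. There is $C=C(r,\beta)$ such that for all $f$}
\begin{equation}\label{eq:poincare}
 \Var_\mu f\le \frac CN\sum_{i<j}\E_\mu(\nabla_{ij}f)^2 .
\end{equation}

The indicator of $\pi(1)\le N/2$ shows that the order $1/N$ is optimal. The
uniform case is due to Diaconis and Shahshahani~\cite{ds}, and
Caputo~\cite{caputo} treated $r=0$ with small $\beta$. For $r=0$ a different
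chain is known to sample in polynomial time~\cite{jsv}, and for interactions
within disjoint groups the partition function was estimated in Ref.~\cite{bs}.
We need overlapping interactions of any strength. The proof expands the square
of a generator, as in Refs.~\cite{knabe,bcdp,caputo}. The use of positive
definiteness to control a repulsion appears in Ref.~\cite{kko}.

\emph{Proof.} Here constants depend on $r$ and $\beta$. We may take $N$ large,
since bounded $N$ is covered by comparison with the uniform law.

(i) \emph{Vacancies.} Call the multiples of $r+1$ \emph{hubs}. Each $h_n$ involves
exactly one hub. Multiply the factors $e^{h_n}$ that involve hub $p$, and rescale
the product by a constant so that it equals $1+\psi_p$ with $1\le\psi_p\le C$. In
the manner of Edwards and Sokal~\cite{es}, give the weight
$\prod_{p\notin D}\psi_p(\pi)$ to a pair $(\pi,D)$, where $D$ is a set of
\emph{vacant} hubs. Then $\pi$ has law $\mu$. Given $\pi$, hubs are vacant
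independently with probabilities at least $c$.

Let $\sigma$ be $\pi$ with the labels at vacant hubs erased, and let $F=|D|$. No
$\psi_p$ involves a second hub. Hence $\sigma$ has weight
$F!\prod_{p\notin D}\psi_p$, and given $\sigma$ the erased labels are arranged
uniformly. For a set $I$ of positions, let $U_I$ be the set of labels that are
not visible in $\sigma$ outside $I$. If $I$ has bounded size, only a bounded
number of factors $\psi_p$ involve it. Therefore:
\begin{itemize}
\item[$(*)$] Given $\sigma$ outside $I$, the pair $(\pi|_I,D\cap I)$ is uniform,
 up to bounded factors, on all pairs consisting of an injection $I\to U_I$ and a
 set of hubs in $I$.
\end{itemize}

Cover the positions by blocks $I_k=(2\ell k,2\ell k+3\ell]$, with the last block
extended to end at $N$. The constant $\ell>2r$ is chosen in (ii). Acting on
functions of $\sigma$, let $P_k$ be the conditional expectation given $\sigma$
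outside $I_k$. Put $Q_k=1-P_k$ and $H=\sum_kQ_k$. We will show that $H$ has a
spectral gap of at least $1/4$ by estimating the terms of
$\|Hf\|^2=\sum_{k,l}\langle Q_kf,Q_lf\rangle$.

In (ii) and (iii) we condition on $\sigma$ outside $I_k\cup I_l$, and suppose that
this part has at least $\kappa N$ vacancies. The constant $\kappa>0$ is chosen
after $\ell$, in (iv). Write $U=U_{I_k\cup I_l}$ and $n=|U|\ge\kappa N$.

(ii) \emph{Overlapping blocks.} Let $l=k+1$, and let $a$ and $b$ be the
restrictions of $\sigma$ to $I_k\setminus I_l$ and $I_l\setminus I_k$. In the
conditional law of $(\pi|_{I_l},D\cap I_l)$ given $a$, allow all maps $I_l\to U$,
with $\psi_p=1$ where it was undefined. This changes the law by $O(1/n)$ in total
variation. In the modified law a vacant hub decouples its two sides, and each hub
is vacant with conditional probability at least $c_0(r,\beta)>0$.

Take independent samples for two values of $a$. They have a common vacancy in
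$I_k\cap I_l$, except with probability
$(1-c_0^2)^{\lfloor\ell/(r+1)\rfloor}$. Swapping the parts to the right of the
first common vacancy preserves their joint law. So we can fix $\ell$,
independently of $\kappa$, such that for large $N$ any two conditional laws of $b$
given $a$ differ by at most $1/16$. The nontrivial eigenvalues of the chain
$a\to b\to a$ are then at most $1/16$. Thus the maximal correlation of $a$ and
$b$ is at most $1/4$.

Two orthogonal projections $P,P'$ with $\|PP'-P\wedge P'\|\le\varrho$ have
complements $Q,Q'$ that satisfy $QQ'+Q'Q\ge-\varrho(Q+Q')$~\cite{fnw}. Hence
\begin{equation}\label{eq:near}
 2\langle Q_kf,Q_lf\rangle\ge-\tfrac14\big(\|Q_kf\|^2+\|Q_lf\|^2\big).
\end{equation}

(iii) \emph{Distant blocks.} Let $|k-l|\ge2$, and let $a$ and $b$ now be the
restrictions of $\sigma$ to $I_k$ and $I_l$. No $\psi_p$ involves both. Let
$1_a\in\mathbb R^N$ be the indicator of the labels visible in $a$, and $|a|$ their
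number. Define the vector
\[
 Y_k=P_k\big[(Q_kf)\,\chi_k\big],\qquad \chi_k=1_a-|a|\,1_{U_{I_k}}/|U_{I_k}| .
\]
It does not depend on $l$. By $(*)$ each label occurs in $a$ with conditional
probability at most $C/|U_{I_k}|$. The Cauchy--Schwarz inequality therefore
gives, for any number of vacancies,
\begin{equation}\label{eq:Y}
 |Y_k|^2\le C\,|U_{I_k}|^{-1}P_k\big[(Q_kf)^2\big] .
\end{equation}
We claim that
\begin{equation}\label{eq:far}
 \langle Q_kf,Q_lf\rangle\ge \E[Y_k\cdot Y_l]
   -Cn^{-3/2}\big(\|Q_kf\|^2+\|Q_lf\|^2\big).
\end{equation}

We have $F=n-|a|-|b|$ and
\[
 F!=\frac{(n-|a|)!\,(n-|b|)!}{n!}\Big(1+\frac{|a||b|}n+O(n^{-2})\Big).
\]
Put $\chi_a=1_a-|a|1_U/n$, so that $\chi_a\cdot\chi_b=1_a\cdot1_b-|a||b|/n$. The
law of $(a,b)$ can then be written as
\begin{equation}\label{eq:joint}
 Z^{-1}m_1(a)\,m_2(b)\,\big[1-\chi_a\cdot\chi_b+\mathcal R(a,b)\big],
 \qquad Z=1+O(1/n).
\end{equation}
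Under the probability laws $m_1$ and $m_2$, a given label occurs with probability
$O(1/n)$ and a given pair of labels with probability $O(n^{-2})$. They equal the
true marginals up to factors $1+O(1/n)$. The remainder $\mathcal R$ is
$O(n^{-2})$, $O(1/n)$, or $O(1)$ when $a$ and $b$ share no label, one label, or
several. By the Schur test its operator norm is $O(n^{-2})$.

Decompose $f=\mathrm{const}+u(a)+v(b)+w(a,b)$, where $u$ and $v$ have mean zero
and $w$ is orthogonal to all functions of $a$ and all functions of $b$. Put
$y=\E_{m_1}[u\chi_a]$ and $y'=\E_{m_2}[v\chi_b]$. As in \eqref{eq:Y},
\begin{equation}\label{eq:cs}
 |\E_{m_1}[g\chi_a]|^2\le Cn^{-1}\E_{m_1}g^2\quad\text{for all }g ,
\end{equation}
and likewise for $m_2$. Equation~\eqref{eq:joint} gives
$\langle u,v\rangle=-y\cdot y'+O(n^{-2})\|u\|\|v\|$. This holds for all centred
$u$ and $v$, so the maximal correlation of $a$ and $b$ is $O(1/n)$. Since
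$Q_kf=u-P_ku+w$ and $Q_lf=v-P_lv+w$,
\begin{align}
 \langle Q_kf,Q_lf\rangle&=\|w\|^2-\langle u,v\rangle+\langle P_ku,P_lv\rangle\notag\\
  &=\|w\|^2+y\cdot y'+O(n^{-2})\|u\|\|v\| .\label{eq:QQ}
\end{align}

It remains to compare $Y_k$ with $y$. Given $b$, the density $q$ of $a$ with
respect to $m_1$ is zero if a label is shared and $1+O(1/n)$ otherwise. So for
each $a$ the average of $(q-1)^2$ over $b$ is $O(1/n)$. By \eqref{eq:cs},
$P_k[u\chi_a]-y=\E_{m_1}[u(q-1)\chi_a]$ has norm $O(1/n)\|u\|$. We also have
$|\chi_k-\chi_a|=O(1/n)$ and $\|P_ku\|=O(1/n)\|u\|$. Thus
\[ \|Y_k-y\|\le Cn^{-1}\|u\|+Cn^{-1/2}\|w\| , \]
and similarly for $Y_l-y'$. It follows that
\[
 |\E[Y_k\cdot Y_l]-y\cdot y'|\le Cn^{-3/2}\|u\|\|v\|
   +Cn^{-1}\|w\|(\|u\|+\|v\|+\|w\|).
\]
The last term is at most $\|w\|^2+Cn^{-2}(\|u\|^2+\|v\|^2)$. Together with
\eqref{eq:QQ}, $\|u\|\le2\|Q_kf\|$ and $\|v\|\le2\|Q_lf\|$, this proves
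\eqref{eq:far}.

(iv) \emph{The gap of $H$.} Remove the conditioning and sum over $k$ and $l$.
Because $|\sum_kY_k|^2\ge0$, we have
$\sum_{|k-l|\ge2}Y_k\cdot Y_l\ge-3\sum_k|Y_k|^2$, which is controlled by
\eqref{eq:Y}. If the outside of a pair of blocks has fewer than $\kappa N$
vacancies, then $F\le2\kappa N$, and we bound its terms by $C$ times the
conditional mean of $f^2$. With $m(t)=\E[f^2;F\le t]$, the result for large $N$ is
\begin{equation}\label{eq:defect}
 \|Hf\|^2\ge\tfrac13\langle f,Hf\rangle-CN^2m(2\kappa N).
\end{equation}

To remove the last term we use the identity
\begin{equation}\label{eq:ims}
 \langle\omega f,H(\omega f)\rangle=\langle\omega^2f,Hf\rangle
   +\tfrac12\sum_k\E\big[ff'(\omega-\omega')^2\big],
\end{equation}
valid for all functions $f$ and $\omega$. A prime denotes the value after
resampling $I_k$. Let $L=2^{-F}$. We always have $P_kL\le CL$, and by $(*)$ we
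have $P_kL\le(1-c)L$ if $I_k$ contains no vacancy. At most $2F$ blocks contain
one. So for small $\kappa$, $HL\ge cNL$ on $\{F\le3\kappa N\}$. Using
\eqref{eq:ims} with $L$ and $g/L$ in place of $f$ and $\omega$, we get
$\langle g,Hg\rangle\ge cN\|g\|^2$ for every $g$ supported on that set.

Now let $Hf=\lambda f$ with $\lambda\le1$ and $\|f\|=1$. Fix an integer $\nu$, put
$s=\kappa N/\nu$, and let $t\le3\kappa N-s$. Let $\omega$ equal one for $F\le t$
and zero for $F\ge t+s/2$, and be linear in between. Then \eqref{eq:ims} gives
$(cN-1)m(t)\le C_\nu N^{-1}m(t+s)$. After $\nu$ iterations,
$m(2\kappa N)\le C_\nu N^{-2\nu}$. By \eqref{eq:defect},
$\lambda^2\ge\lambda/3-C_\nu N^{2-2\nu}$. Hence for any fixed $C'$ and large $N$,
$H$ has no eigenvalue in $[N^{-C'},1/4]$.

This remains true, uniformly in $t\in[0,1]$, if each $\psi_p$ is replaced by
$\psi_p^t$. The second smallest eigenvalue is continuous in $t$. It is thus enough
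to show that it is at least $N^{-C}$ at $t=0$. There $(\pi,D)$ is uniform, so
transpositions and single changes of $D$ together have an inverse polynomial
gap~\cite{ds}. A transposition $(ij)$ can be performed by vacating a fixed hub
$p$, applying $(pi)(pj)(pi)$, and restoring $D$. (If $p\in\{i,j\}$, one exchange
suffices.) The maps to the intermediate states are at most two to one. Each move
changes $\sigma$ in at most one position, and by $(*)$ such a change has
probability at least $N^{-C}$ under some $P_k$. Comparison of the Dirichlet forms
gives the required bound. So the gap of $H$ is at least $1/4$.

(v) \emph{Back to permutations.} For a function $f$ of $\pi$, let
$g=\E[f|\sigma]$. Then
\[ \Var f\le\E\Var(f|\sigma)+4\sum_k\|Q_kg\|^2 . \]
The uniform case~\cite{ds} gives
$\Var(f|\sigma)\le F^{-1}\sum_{i<j,\ i,j\in D}\E[(\nabla_{ij}f)^2|\sigma]$ for
$F\ge2$. Given $\pi$, the vacancies are independent, so
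$\E[F^{-1};i,j\in D\,|\,\pi]\le C/N$. This bounds the first term.

For the second, let $I=I_k$ and resample $(\pi|_I,D\cap I)$ given $\sigma$ outside
$I$. Bring the new labels to their places one by one with $|I|$ exchanges, some
possibly trivial. Call the result $\pi'$, with erased version $\sigma'$. This
operation permutes $U_I$ in a way that depends only on the old and new labels in
$I$. Hence, given $(\sigma,\sigma')$, both $\pi$ and $\pi'$ have uniformly arranged
erased labels. By Jensen's inequality,
$\|Q_kg\|^2\le\frac12\E(f(\pi')-f(\pi))^2$. Given $\pi$, any particular sequence of
exchange partners has probability at most
$C\,\E[\,|U_I|^{-|I|}\,|\,\pi]\le CN^{-|I|}$, by $(*)$ and the independence of the
vacancies. Each exchange alters $\mu$ by a bounded factor. Telescoping gives
$\|Q_kg\|^2\le(C/N)\sum_{i\in I}\sum_j\E(\nabla_{ij}f)^2$. Every position is in at
most two blocks, and \eqref{eq:poincare} follows. $\square$

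For bounded $\theta$, the lazy Metropolis chain for $\mu_\theta$ therefore has a
gap of at least $c/N$. A uniform random permutation has density at most $e^{CN}$
with respect to $\mu_\theta$. Starting from it, $CN^2$ steps of constant cost give
a sample with error $e^{-N}$. Theorem 2 also shows that
$\Var_{\mu_\theta}(u\cdot S)\le CN$ for unit vectors $u$. From now on $N$ is large.

Next we check that bounded $\theta$ suffices. Let
\[ \Lambda(\theta)=\log\frac1{N!}\sum_\pi e^{\theta\cdot(S(\pi)-S(x))} . \]
Its gradient is $\E_{\mu_\theta}S-S(x)$, and its Hessian is the covariance of $S$.

\medskip\noindent\textbf{Lemma 1.} \emph{There is a constant $R$ such that, with
probability at least $1-Ce^{-cN}$, $\Lambda$ has a minimizer $\theta_*$ with
$|\theta_*|<R$.}

\emph{Proof.} We first find $\eta>0$ such that, with this probability, the data
admit for every unit vector $u$ at least $cN$ exchanges between disjoint windows
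which each raise $u\cdot S$ by at least $\eta$. Note that $V_{ee'}$ changes sign
when $a$ and $a'$ are interchanged.

With several epochs, (A1) and compactness give finitely many open sets of window
pairs such that, for each $u$, one of them has $u\cdot V_{ee'}\ge\eta$ throughout.
By the lower bound in (A2) and binomial comparison, each of these sets contains
$cN$ disjoint pairs of data windows.

With one epoch, put $\vartheta=A^{-2r-1}/4$. By analyticity and compactness we can
choose $\eta$ so that $\{|u\cdot V|<2\eta\}$ has volume less than $\vartheta^4$ for
every $u$. Divide $X\times X^{2r}$ into a grid of boxes of volume $v$, so small
that $V$ varies by at most $\eta$ over a pair of boxes. Take $n\ge cN$ disjoint
windows. By (A2), no box holds more than $2A^{2r+1}vn$ of them, except with
probability $Ce^{-cN}$. Call a box heavy if it holds at least $vn/2$. Heavy boxes
hold at least half of the windows, so their total volume is at least $\vartheta$.
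By two applications of Cauchy--Schwarz, the quadruples for which $(a,y)$,
$(a',y)$, $(a,y')$ and $(a',y')$ all lie in heavy boxes have volume at least
$\vartheta^4$. One of them has $|u\cdot V|\ge2\eta$, and we may take the sign to be
positive. Pair the windows in the box of $(a,y)$ with those in the box of
$(a',y')$.

Perform these exchanges, which raises $u\cdot S$ by $c\eta N$. Divide $X$ into a
constant number $q$ of boxes, so small that permuting values within boxes changes
$S$ by at most $c\eta N/2$. There are at least $N!\,q^{-N}$ such permutations.
Hence $\Lambda(Ru)\ge Rc\eta N/2-N\log q>0=\Lambda(0)$ for large $R$. Convexity
completes the proof. $\square$

We now build the ladder. It adapts the differencing idea of Karmarkar and
Karp~\cite{kk}, extended to vectors in Ref.~\cite{tmr}. Those algorithms look for
one solution. Here the differences must be formed so that the distribution over
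all solutions stays under control.

An \emph{elementary switch} consists of $K$ pairs of disjoint windows for each pair
of epochs $(e,e')$. Flipping it exchanges the centres in all its pairs at once.
Its sign $\varepsilon$ is $+1$ if the two central labels of its first pair are in
increasing order, and $-1$ otherwise. Its vector $v$ is half the difference of
$S$ between the states $+1$ and $-1$. Fix $2M\ge cN$ disjoint elementary switches.
On the permutations reachable from $\pi$ by flipping them,
$S=\mathrm{const}+\sum_k\varepsilon_kv_k$.

Let $\rho_0\ge1$ bound the components of all possible $v$, and put
\[ \gamma=\frac1{100K},\qquad \rho_j=\rho_0N^{-\gamma j}. \]
Place $M$ of the switches on rung $0$. The other $M$ are \emph{active} at level
$0$. For $j=0,\dots,J$ do the following.
\begin{itemize}
\item The active vectors lie in $[-\rho_j,\rho_j]^K$. Sort them into the cells of
 a fixed grid of mesh $\rho_{j+1}$. There are at most $(3N^\gamma)^K$ such cells.
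\item In each cell, pair the switches in the order of their indices. An unpaired
 one goes to rung $j$.
\item Fuse each pair $k<l$ into one switch, which flips both. It has index $k$,
 sign $\varepsilon_k$, and vector $v_k+\varepsilon_k\varepsilon_lv_l$. If the two
 signs are equal it goes to rung $j$. Otherwise it is active at level $j+1$.
\end{itemize}
Switches still active at the end go to rung $J$. The cost is $O(JN\log N)$.

The \emph{ladder} records the orbit of $\pi$ under elementary flips and all the
products $\varepsilon_k\varepsilon_l$ that were used. Flipping a switch on a rung
changes none of these. Thus, given the ladder, the signs on the rungs are
independent under $\mu_\theta$, and a switch with vector $w$ has sign
$\varepsilon$ with probability proportional to $e^{\varepsilon\theta\cdot w}$. The
same is true at each intermediate level. Call the ladder \emph{good} if, for all
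unit vectors $u$,
\begin{equation}\label{eq:good}
 \sum_{\text{rung }0}(u\cdot w)^2\ge c_1N,\qquad
 \sum_{\text{rung }j}(u\cdot w)^2\ge\rho_j^2N^{1-\gamma}\quad(1\le j\le J).
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{For small constants $c_1$ and $c_2$, the
data have the following property with probability at least $1-e^{-\sqrt N}$. For
all $|\theta|\le R$ and $J\le c_2\log N$, the ladder is good with
$\mu_\theta$-probability at least $1-e^{-\sqrt N}$.}

\emph{Proof.} The vector of an elementary switch is an analytic function $\Phi$ of
the values in its windows, taken in state $+1$. Since $V_{ee'}=0$ for $a=a'$, (A1)
implies that the partial derivatives of the $V_{ee'}$, at all points, span
$\mathbb R^K$. Up to a factor, $\Phi$ is the sum of $K$ copies of each $V_{ee'}$ in
separate variables. So its differential has rank $K$ at some point, and therefore
almost everywhere. An analytic map with this property sends Lebesgue measure on a
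compact set to a measure with a density in $L^p$ for some $p>1$
(Ref.~\cite{ghs}, Theorem 1.1). Put $\alpha=1-1/p$.

Fix $\theta$, and draw first $x$ and then $\pi$ from $\mu_\theta$. Changing one
$x_i$ changes $\mu_\theta(\pi)$ by a bounded factor. So the upper bound in (A2)
still holds given $\pi$, with a larger constant. Let $\mathcal K$ be a set of $n$
elementary switches. The chain rule for densities and H\"older's inequality give,
for $B\subset\mathbb R^{Kn}$,
\begin{equation}\label{eq:holder}
 \Pr\big[(v_k)_{k\in\mathcal K}\in B\ \big|\ \pi,(v_k)_{k\notin\mathcal K}\big]
 \le C^n(\operatorname{vol}B)^\alpha .
\end{equation}
For $n=1$ this shows that $|u\cdot v_k|\ge c$ with conditional probability at
least $1/2$. Binomial comparison and a finite net of directions give the first
part of \eqref{eq:good}, except with probability $Ce^{-cN}$.

For the second part, put $n=\lceil N^{1-\alpha\gamma/8}\rceil$ and
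$t=N^{-\gamma/4}$. Given $x$, the orbit, and the earlier levels, the pairs at a
level have equal or opposite signs independently, each with probability at least
$c$. At most $\sqrt N$ switches stay unpaired. So if $n_j\ge N^{3/4}$ switches are
active, at least $cn_j$ pairs of each kind arise, except with probability
$2e^{-cn_j}$. For small $c_2$, every level therefore has at least $2n$ pairs with
equal signs, except with probability $\exp(-N^{3/4})$.

Now fix $j$, $u$, and a set $\mathcal K$ of $n$ indices. Consider the event that
every $k\in\mathcal K$ is the index of a switch active at level $j$ whose vector
lies in the slab $|u\cdot v|\le2t\rho_j$. Condition as in \eqref{eq:holder}, which
fixes all signs. There are at most $(3N^\gamma)^{Kjn}$ choices for the cells that
these $n$ switches visit at levels $0,\dots,j-1$. On the event, no member of
$\mathcal K$ has been absorbed into a switch with another index. By induction on
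the level, a choice of cells thus determines all pairings before level $j$ and
the vectors of all other switches. The vector of switch $k\in\mathcal K$ at level
$j$ is then its original vector plus a known constant. So the event confines
$(v_k)_{k\in\mathcal K}$ to a set of volume at most
\[ (3N^\gamma)^{Kjn}(Ct\rho_j^K)^n\le(C\,3^{KJ}t)^n . \]
Take $c_2$ so small that $3^{KJ}\le N^{\gamma/16}$. There are at most
$(eN^{\alpha\gamma/8})^n$ sets $\mathcal K$. By \eqref{eq:holder}, the total
probability is at most $(CN^{-\alpha\gamma/16})^n\le e^{-n}$.

A net of polynomially many directions now shows that, for every $u$ and $j$, fewer
than $n$ active vectors have $|u\cdot v|\le t\rho_j$. So at least $n$ vectors on
rung $j$ satisfy $|u\cdot w|\ge2t\rho_j-\sqrt K\rho_{j+1}\ge t\rho_j$. Since
$nt^2\ge N^{1-\gamma}$, this gives \eqref{eq:good}.

The joint probability of failure is at most $\exp(-N^{2/3})$. Apply Markov's
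inequality, and take a union bound over $J$ and over a net of values of $\theta$
of mesh $1/N$. Moving $\theta$ to the net changes $\mu_\theta$ by a bounded factor.
$\square$

Given the ladder, let $Z_j$ be the contribution of rung $j$ to $S$, minus its
conditional mean. These variables are independent. The next lemma shows that
their sums are smooth down to the scale of the last rung.

\medskip\noindent\textbf{Lemma 3.} \emph{Take a good ladder,
$0\le i\le j\le J\le c_2\log N$, and $\rho_{j+1}\sqrt N\le\Delta\le\rho_j\sqrt N$.
Add to $Z_i+\dots+Z_j$ an independent centred Gaussian vector with covariance
$\Delta^2$ times the identity. The covariance $\Gamma$ of the sum has eigenvalues
between $c\rho_i^2N^{1-\gamma}$ and $C\rho_i^2N$, and at least $cN$ if $i=0$. The
density of the sum differs everywhere by at most $CN^{-(1-\gamma)/2}\|g\|_\infty$
from the centred Gaussian density $g$ with covariance $\Gamma$.}

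\emph{Proof.} Each sign takes both values with probability at least $c$, so the
eigenvalue bounds follow from \eqref{eq:good}. For the same reason, the
characteristic function of a switch has modulus at most $e^{-c(\xi\cdot w)^2}$ when
$|\xi\cdot w|\le1$. For $|\xi|\le c/\rho_i$, a third order Taylor expansion bounds
the difference between the characteristic functions of the sum and of $g$ by
\[ C\rho_i|\xi|\,(\xi\cdot\Gamma\xi)\,e^{-c\,\xi\cdot\Gamma\xi}. \]
The integral of this is at most $CN^{-(1-\gamma)/2}(\det\Gamma)^{-1/2}$. For
$c/\rho_{h-1}<|\xi|\le c/\rho_h$ with $i<h\le j$, rung $h$ alone contributes a
factor $\exp(-cN^{1-3\gamma})$. These shells have total volume at most
$\exp(C\log^2N)$. For $|\xi|>c/\rho_j$ we have $\Delta|\xi|\ge cN^{1/2-\gamma}$, and
the added Gaussian makes the integral negligible. The transform of $g$ is
likewise negligible for $|\xi|>c/\rho_i$. Fourier inversion gives the claim.
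$\square$

\medskip\emph{Proof of Theorem 1.} Fix data for which Lemmas 1 and 2 hold. The
covariance of $S$ dominates its mean conditional covariance given the ladder. So
by Lemma 2 and Theorem 2, the Hessian of $\Lambda$ lies between $cN$ and $C_1N$ on
the ball $|\theta|\le R$.

For step 1, start at $\theta=0$. Let $\hat s$ be the componentwise median of $S$
over $C\log N$ independent samples from $\mu_\theta$. Replace $\theta$ by the
projection of $\theta-(\hat s-S(x))/(C_1N)$ onto the ball, and repeat. By the
inequalities of Chebyshev and Hoeffding, $|\hat s-\E_{\mu_\theta}S|\le C\sqrt N$
with probability at least $1-N^{-2}$. Each iteration then multiplies
$|\theta-\theta_*|$ by at most $1-c$ and adds at most $CN^{-1/2}$. After $C\log N$
iterations, $|\E_{\mu_\theta}S-S(x)|\le C\sqrt N$, except with probability $1/N$.
The cost is $O(N^2\log^2N)$. Fix such a $\theta$.

Let $s$ be the centre of $W$. We first sample from the softened distribution
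\begin{equation}\label{eq:soft}
 p_\Delta(\pi)=\mu_\theta(\pi)\,e^{-|S(\pi)-s|^2/2\Delta^2}\big/\mathcal Z(\Delta),
\end{equation}
for any $\Delta$ with $\delta/N\le\Delta\le1$. Constants will not depend on
$\Delta$. Define $J$ by $\rho_{J+1}\sqrt N<\Delta\le\rho_J\sqrt N$. If the constant
$c$ in the theorem is small, then $J\le c_2\log N$.

Given the ladder, let $Z_{J+1}$ be an independent centred Gaussian vector of width
$\Delta$. Let $t_j$ be the density of $Z_j+\dots+Z_{J+1}$, and let $g_j$ be the
centred Gaussian density with the same covariance. Define the residuals
\[ z_0=s-\E[S\,|\,\text{ladder}],\qquad z_{j+1}=z_j-Z_j . \]
Under $p_\Delta$, the ladder has its $\mu_\theta$-law reweighted by $t_0(z_0)$.
Given the ladder and the rungs above $j$, the signs on rung $j$ have their
$\mu_\theta$-law reweighted by $t_{j+1}(z_j-Z_j)$. Steps 2 to 4 are now as follows.
\begin{itemize}
\item[(a)] Draw $\pi$ from $\mu_\theta$ and build its ladder. If it is good, accept
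 it with probability $g_0(z_0)N^{K/2}/C_2$. Repeat until a ladder is accepted.
\item[(b)] For $j=0,\dots,J$, draw the signs on rung $j$ independently from their
 conditional law. Accept with probability
 $g_{j+1}(z_j-Z_j)/(2\|g_{j+1}\|_\infty)$, and repeat until they are accepted.
\end{itemize}
Here $C_2$ is a large constant. Call the same procedure, with $t$ in place of $g$
in the numerators, \emph{ideal}. By Lemma 3 its acceptance probabilities are at
most one. It samples exactly from $p_\Delta$ conditioned on a good ladder.

We have $\E|z_0|^2\le CN$. By Markov's inequality and Lemma 3,
\begin{equation}\label{eq:norm}
 cN^{-K/2}\le\mathcal N:=\E_{\mu_\theta}[t_0(z_0);\text{good}]\le CN^{-K/2}.
\end{equation}
So (a) accepts with probability at least $c$. Ladders that are not good
contribute at most $C\Delta^{-K}e^{-\sqrt N}$ to $\E\,t_0(z_0)$, which is smaller
than every power of $1/N$.

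In the ideal procedure, rung $j$ takes on average $2\|g_{j+1}\|_\infty/t_j(z_j)$
trials. The ladder and the rungs above $j$ have density
$1_{\text{good}}\,t_j(z_j)/\mathcal N$ with respect to $\mu_\theta$, so the factor
$t_j(z_j)$ cancels. Put $b_j=\rho_jN^{1/2+\gamma}$. The mean number of trials on
the event $|z_j|\le b_j$ is therefore
\begin{equation}\label{eq:trials}
 \frac2{\mathcal N}\,\E_{\mu_\theta}\big[\|g_{j+1}\|_\infty;\ \text{good},\ |z_j|\le b_j\big].
\end{equation}
Given a good ladder, $|z_j|\le b_j$ has probability at most $Cb_j^KN^{-K/2}$. This
is trivial for $j=0$. For $j\ge1$, apply Lemma 3 to $Z_0+\dots+Z_{j-1}$ with a
Gaussian of width $b_j=\rho_{j-1}\sqrt N$, and evaluate the density at $z_0$.
Moreover $\|g_{j+1}\|_\infty\le CN^{2\gamma K}(\rho_j\sqrt N)^{-K}$. So
\eqref{eq:trials} is at most $CN^{3\gamma K}=CN^{0.03}$. For $|z|>b_j$, Hoeffding's
inequality gives $t_j(z)\le C\Delta^{-K}\exp(-cN^{2\gamma})$. Hence the ideal
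procedure meets $|z_j|>b_j$ with a probability smaller than every power of $1/N$.

Run the actual and the ideal procedure with the same random numbers. By Lemma 3,
as long as they agree, the next trial separates them with probability at most
$CN^{-(1-\gamma)/2}$. Up to the negligible event just mentioned, the expected
number of trials is $O(N^{0.03}\log N)$. So the actual output is within
$CN^{-0.46}$ of $p_\Delta$. This remains true if we stop with an arbitrary output
after $C\log N$ trials in (a), or after $N$ trials in (b) altogether. Each trial
in (b) costs $O(N)$, so one run costs $O(N^2\log N)$.

Finally we pass from $p_\Delta$ to the uniform law. We have
$\mathcal Z(\Delta)=(2\pi\Delta^2)^{K/2}\E\,t_0(z_0)$, which by \eqref{eq:norm} is
of order $\Delta^KN^{-K/2}$. Hence
\[ \E_{p_\Delta}e^{-|S-s|^2/2\Delta^2}=\mathcal Z(\Delta/\sqrt2)/\mathcal Z(\Delta)\ge c . \]
So $|S-s|<C_3\Delta$ has $p_\Delta$-probability at least $c$, for some $C_3\ge1$.
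Choose $\Delta=\delta/(2C_3)$. Reject a sample unless $S\in W$, and otherwise accept
it with probability proportional to
\[ \exp\big(|S-s|^2/2\Delta^2-\theta\cdot(S-s)\big). \]
This factor is bounded above and below on $W$, and it cancels the weights in
\eqref{eq:soft}. An accepted sample from $p_\Delta$ is thus uniform. With $C\log N$
attempts, the total cost is $O(N^2\log^2N)$ and the total error is
$O(N^{-0.46}\log N)$.

We have also shown that $\mu_\theta(S\in W)\ge c\,\delta^KN^{-K/2}$. Since
$\mu_\theta(\pi)\le e^{CN}/N!$, the bound on the number of admissible permutations
follows. $\square$
\medskip

Let us now apply the result to the standard constraint, the nonperiodic lagged
products $S_\tau=\sum_{n\le N-\tau}y_ny_{n+\tau}$ for $\tau=1,\dots,r$. With
positions counted from the centre of a window,
\[ V_\tau=(a'-a)(y_\tau+y_{-\tau}-y'_\tau-y'_{-\tau}). \]
These functions are linearly independent, so (A1) holds. The surrogates keep the
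single time distribution exactly, and match these $r$ correlations to within
$\exp(-c\log^2N)$ without periodic continuation. Lagged cross-correlations between
channels, higher moments such as $\sum_ny_n^2y_{n+1}$, and the first two moments in
each of several epochs are treated in the same way, once redundant components
are dropped.

The same example shows why composite moves are useful. Take lag one only. Any
pair exchange, in any permutation, changes $S$ by a product of two nonzero linear
forms, each in at most four data values and with coefficients $\pm1$. There are
$O(N^4)$ such forms. By (A2) all of them exceed $N^{-5}$ in modulus with
probability $1-O(1/N)$. Then every exchange changes $S$ by at least $N^{-10}$.
Consider Metropolis pair exchanges for the cost $|S-S(x)|^2$ at the temperature
$\delta^2$, with $\delta\le N^{-11}$. They leave an admissible permutation with
probability at most $e^{-N^2/2}$ per step. Annealing by pair exchanges is thus
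frozen long before the accuracy of Theorem 1 is reached.

A substantially smaller tolerance for the whole class would require progress on
an old problem. Take independent uniform data and two epochs, and let $S$ be the
sum over the first epoch. A surrogate that moves values across the midpoint
yields two disjoint sets of data whose sums differ by at most $\delta$. To my
knowledge, the order $\exp(-c\log^2N)$ of Karmarkar and Karp~\cite{kk} is still the
best known in polynomial time for finding even one such pair of sets. Evidence
for the hardness of the closely related partitioning problem is given in
Ref.~\cite{vv}.

Uniformity also has a direct consequence for testing. Suppose that the data
satisfy (A2) and have the density $h(x)e^{\theta_0\cdot S(x)}$, with unknown
symmetric $h$ and unknown fixed $\theta_0$. This is the maximum entropy form for a
given single time distribution and given mean of $S$. Let $W$ be the cell
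containing $S(x)$ in a fixed grid of mesh $\delta=1/N$. Given $W$ and the unordered
values, the order of the data is uniform on the admissible permutations, up to a
factor $e^{O(\delta)}$. By Theorem 1, the data and $B$ independently generated
surrogates are within $O(BN^{-2/5})$ of being exchangeable. The usual rank test
therefore exceeds its nominal level by at most $O(BN^{-2/5})$, whatever the test
statistic. For other null hypotheses, such as a rescaled Gaussian process,
whether given constraints represent the hypothesis remains a separate question.

In summary, constrained randomization can be carried out uniformly, in nearly
quadratic time, and with an error smaller than every power of $1/N$. One
equilibrium simulation brings the observables within their natural fluctuations
of the target, and the ladder removes the rest of the mismatch.

The result is asymptotic. The constants in the proof are large and grow quickly
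with the range and the strength of the correlations, and no numerical comparison
with annealing has been made. Theorem 1 does not cover unbounded data, or a number
of constraints that grows with $N$, such as the full set of lags used in
Ref.~\cite{schreiber}. Whether these cases can be sampled in polynomial time is
left open.

\end{document}
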